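\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\ba}{\backslash}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Antichains can require unbounded branch-width]{Infinite antichains of matroids can require unbounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matroids, well-quasi-ordering, branch-width, representations, excluded minors}

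\begin{document}

\begin{abstract}
Let $\FF$ be an infinite field, and let $\mathcal{M}$ be a minor-closed class of $\FF$-representable matroids that contains an infinite antichain.
Geelen, Gerards, and Whittle conjectured that $\mathcal{M}$ must contain an infinite antichain of bounded branch-width.
We show that this is false for every $\FF$.
We construct a minor-closed class of frame matroids, each representable over every infinite field, that contains an infinite antichain, although, for each $k\ge 3$, its members of branch-width at most $k$ are $\GF(q)$-representable for every odd prime power $q\ge 100k^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about why a minor-closed class of matroids can fail to be well-quasi-ordered.
An \emph{antichain} is a set of matroids none of which is isomorphic to a minor of another.
For a finite field $\FF$, Geelen, Gerards, and Whittle
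\begin{enumerate}
\item proved that there is no infinite antichain of $\FF$-representable matroids of bounded branch-width \cite{GGW02}; and
\item announced that the same is true with no restriction on the branch-width \cite{GGW14}.
\end{enumerate}

Over an infinite field, even (i) fails.
There are infinite antichains of rank-$3$ matroids, and of swirls or spikes with two complementary circuit-hyperplanes.
DeVos, Funk, and Pivotto \cite{DFP14} found such antichains among the frame and lift matroids of graphs labelled by any given infinite group.
Each of these antichains has bounded branch-width, and Geelen, Gerards, and Whittle conjectured that this is no accident; see the surveys \cite{GGW07,GGW14}.
We paraphrase their conjecture in its weakest form, with no explicit bound on the width.

\begin{conjecture}
\label{conj}
Let $\FF$ be an infinite field, and let $\mathcal{M}$ be a minor-closed class of $\FF$-representable matroids.
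If $\mathcal{M}$ contains an infinite antichain, then it contains one whose members have bounded branch-width.
\end{conjecture}

Our main result, Theorem~\ref{main}, gives a single class $\cT$ that is a counterexample for every infinite field.
The class contains an infinite antichain.
But, for each $k$, its members of branch-width at most $k$ are all representable over one finite field, so (i) applies to them.
In particular, $\cT$ omits $U_{2,n}$ and $U_{n-2,n}$ for large $n$, as these matroids have branch-width three.
Thus the conjecture cannot be repaired by excluding uniform minors, the restriction studied in \cite{Geelen08}.

The members of the antichain are easily described.
Let $s$ and $N$ be coprime, and let $(\mathbf{e}_i : i\in\ZZ_N)$ be a basis of $\QQ^N$.
Let $M(N,s)$ be the matroid of the $2N$ vectors
\[
\mathbf{e}_i-\mathbf{e}_{i+1}\quad\text{and}\quad \mathbf{e}_i-2\mathbf{e}_{i+s}\qquad (i\in\ZZ_N).
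\]
This is a frame matroid of a graph on the torus.
We show that the fraction $s/N$ can change only slightly when we pass from one of these matroids to another by taking a minor, so well-separated fractions give an antichain.
On the other hand, if $s/N$ has no unusually good rational approximations, then a minor of small branch-width retains so little of this fraction that it can be represented over a small finite field.

The link between graphs on the torus and the geometry of numbers is due to Schrijver \cite{Schrijver93}, and we use a theorem of de Graaf and Schrijver \cite{dGS94} that comes from it.
In Section~\ref{final}, we adapt the construction to obtain excluded minors for representability over any infinite field.

\section{Preliminaries}
\label{pre}

We use the notation of Oxley \cite{Oxley11}.
Graphs may have loops and parallel edges, and we identify a cycle with its edge set.
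The \emph{star} of a vertex is the set of edges incident with it.

\subsection*{Branch-width}

A \emph{branch-decomposition} of a matroid $M$ is a tree whose leaves are the elements of $M$ and whose other vertices have degree three.
Each edge of the tree displays a partition $(X,Y)$ of $E(M)$, and its \emph{width} is $r(X)+r(Y)-r(M)+1$.
The \emph{branch-width} of $M$ is the least $k$ for which there is a branch-decomposition whose edges all have width at most $k$.
It does not increase under taking minors.

\begin{theorem}[\cite{GGW02}]
\label{wqo}
For each finite field $\FF$ and each integer $k$, there is no infinite antichain of $\FF$-representable matroids of branch-width at most $k$.
\end{theorem}

The next lemma combines the corresponding fact for graphs \cite{RS91} with the main result of \cite{HM07,MT07}.

\begin{lemma}
\label{gridwidth}
For $m\ge 2$, the cycle matroid of the $m\times m$ grid has branch-width at least $m$.
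\end{lemma}

\subsection*{Graphs on the torus}

We regard the torus as $\RR^2/\Lambda$, where $\Lambda$ is a lattice.
A vector of $\Lambda$ is \emph{primitive} if it belongs to a basis of $\Lambda$.
For $u,v\in\Lambda$, let $\ip{u}{v}$ be $\det(u,v)$ divided by the area of $\RR^2/\Lambda$.
This is an integer, and if $u$ is primitive, then $\ip{u}{v}=0$ precisely when $v\in\ZZ u$.
For all $u,v,w\in\Lambda$,
\begin{equation}
\label{cramer}
\ip{u}{w}\,v=\ip{u}{v}\,w+\ip{v}{w}\,u .
\end{equation}

An oriented closed curve $C$ on the torus lifts to a path in $\RR^2$.
The displacement of this path is the \emph{class} $[C]\in\Lambda$ of $C$.
This is just the homology class of $C$, so any linear relation between closed walks in an embedded graph, viewed as signed sums of edges, also holds between their classes.
We use two standard facts (see \cite[Section~1.2]{FM12}, for example).
\begin{itemize}
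\item[(T1)] A simple closed curve has class $0$ if it is contractible, and has primitive class otherwise.
\item[(T2)] Two simple closed curves $C$ and $C'$ have at least $|\ip{[C]}{[C']}|$ points in common.
\end{itemize}

Let $G$ be a graph embedded in the torus.
A \emph{surface minor} of $G$ is an embedded graph $H$ obtained by deleting edges and isolated vertices, and contracting non-loop edges within the surface.
Every cycle of $H$ is obtained, by contracting edges, from a cycle of $G$ with the same class.
The \emph{face-width} of $G$ is the least number of points in which $G$ meets a non-contractible simple closed curve.
The \emph{toroidal $m$-grid} is the Cartesian product of two cycles of length $m$.

\begin{theorem}[\cite{dGS94}]
\label{facewidth}
A graph embedded in the torus with face-width $r\ge 5$ has the toroidal $\lfloor 2r/3\rfloor$-grid as a minor.
\end{theorem}

\subsection*{Frame matroids}

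The following is a special case of Zaslavsky's theory of biased graphs \cite{Zaslavsky91}; see also \cite[Section~6.10]{Oxley11}.

Let $G$ be embedded in $\RR^2/\Lambda$.
Orient its edges, and choose a lift $\tilde v\in\RR^2$ of each vertex $v$.
For an edge $e$ from $u$ to $v$, the lift of $e$ that starts at $\tilde u$ ends at $\tilde v+\lambda_e$, for some $\lambda_e\in\Lambda$.
Given a field $\FF$ and a homomorphism $\chi\colon\Lambda\to\FF^\times$, let $R_\chi(G)$ be the $V(G)\times E(G)$ matrix in which the column of $e$ is $\mathbf{e}_u-\chi(\lambda_e)\mathbf{e}_v$.
Let $M_\chi(G)$ be the matroid of this matrix.

For $X\subseteq E(G)$, let $\beta_\chi(X)$ be the number of components of the graph $(V(G),X)$ in which every cycle $C$ has $\chi([C])=1$.
The functions $f\colon V(G)\to\FF$ satisfying $f(u)=\chi(\lambda_e)f(v)$ for every edge $e=uv$ in $X$ form a space of dimension $\beta_\chi(X)$.
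Hence
\begin{equation}
\label{rank}
r_{M_\chi(G)}(X)=|V(G)|-\beta_\chi(X).
\end{equation}
In particular, $M_\chi(G)$ depends only on which cycles $C$ have $\chi([C])=1$.

Now let $c\in\Lambda$ be primitive.
A cycle of $G$ is \emph{balanced}, relative to $c$, if its class is in $\ZZ c$.
By (T1), its class is then $0$ or $\pm c$.
Let $\chi_c\colon\Lambda\to\QQ^\times$ be given by $\chi_c(z)=2^{\ip{c}{z}}$, and let
\[
M(G,c)=M_{\chi_c}(G).
\]
A cycle is dependent in $M(G,c)$ if and only if it is balanced.

\begin{lemma}
\label{frame}
Let $G$ be embedded in $\RR^2/\Lambda$, and let $c\in\Lambda$ be primitive.
\begin{enumerate}
\item Suppose $t\in\FF^\times$ has order greater than $|\ip{c}{[C]}|$ for every cycle $C$ of $G$. Then $M(G,c)$ is $\FF$-representable. In particular, $M(G,c)$ is representable over every infinite field.
\item Every minor of $M(G,c)$ has the form $M(H,c)/L$, where $H$ is a surface minor of $G$, and $L$ is a set of unbalanced loops of $H$.
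\item If $L\neq\emptyset$ in \textup{(ii)}, then $M(H,c)/L$ is representable over every field with at least three elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\chi(z)=t^{\ip{c}{z}}$; then $M_\chi(G)=M(G,c)$ by \eqref{rank}.
An infinite field contains a suitable $t$, as it has only finitely many elements of each finite order.

By \eqref{rank}, deleting an edge of $G$, or contracting a non-loop edge, has the same effect on $M(G,c)$.
Write a given minor as $M(G,c)/X\ba Y$ with $X$ independent.
Obtain $H$ by deleting $Y$ and contracting a maximal forest in $X$.
The remaining edges of $X$ are loops of $H$ that are independent in $M(H,c)$, so they are unbalanced.
This proves (ii).

For (iii), let $\ell\in L$, and let $v$ be its vertex.
As $[\ell]$ is primitive, we can choose $\chi$, over the given field, with $\chi([\ell])\neq 1$.
A cycle $C$ of $H-v$ is disjoint from $\ell$, so its class is $0$ or $\pm[\ell]$, by (T1) and (T2).
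Thus $C$ is balanced if and only if $\chi([C])=1$.
By \eqref{rank}, each set containing $\ell$ has the same rank in $M(H,c)$ as in $M_\chi(H)$.
So $M(H,c)/L=M_\chi(H)/L$.
\end{proof}

\subsection*{Continued fractions}

We call an irrational number in $(0,1)$ \emph{restricted} if every partial quotient of its continued fraction is $1$ or $2$.
Convergents are always written in lowest terms.
Estimates of the following kind are classical (see Zaremba \cite{Zaremba66}); we give the short proof to fix the constant.

\begin{lemma}
\label{approx}
Let $s/N$ be a convergent of a restricted number.
If $x$ and $y$ are integers with $x+sy\equiv 0\pmod N$ and $0<|y|<N$, then $|xy|\ge N/4$.
\end{lemma}

\begin{proof}
We may assume that $y>0$.
Let $\theta=s/N=[0;a_1,\dotsc,a_n]$, with each $a_i\le 2$, and let $p_i/q_i$ be its convergents.
Choose $i<n$ with $q_i\le y<q_{i+1}$.
Let $x+sy=pN$, and write $(y,p)=\mu(q_i,p_i)+\nu(q_{i+1},p_{i+1})$ with $\mu,\nu\in\ZZ$.
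Since $0<y<q_{i+1}$, we have $\mu\neq0$ and $\mu\nu\le 0$.
Also $(q_i\theta-p_i)(q_{i+1}\theta-p_{i+1})\le 0$.
Thus, with $\theta'=[a_{i+1};a_{i+2},\dotsc,a_n]\le 3$,
\[
\frac{|x|}{N}=|y\theta-p|\ge|q_i\theta-p_i|=\frac{1}{\theta' q_i+q_{i-1}}\ge\frac{1}{4y}.\qedhere
\]
\end{proof}

\subsection*{Circulant graphs and taut pairs}

Let $s$ and $N$ be coprime, with $0<s<N$, and let
\[
\Lambda(N,s)=\{(x,y)\in\ZZ^2 : x+sy\equiv 0 \pmod N\}.
\]
The vector $c=(N,0)$ is primitive in this lattice, and $\ip{c}{(x,y)}=y$.

Let $G(N,s)$ be the image in $\RR^2/\Lambda(N,s)$ of the infinite square grid on $\ZZ^2$.
We label the image of $(x,y)$ by $x+sy\in\ZZ_N$.
For each $i\in\ZZ_N$, there is an edge $a_i$ from $i$ to $i+1$, with displacement $(1,0)$, and an edge $b_i$ from $i$ to $i+s$, with displacement $(0,1)$.
The sets $A=\{a_i : i\in\ZZ_N\}$ and $B=\{b_i : i\in\ZZ_N\}$ are Hamiltonian cycles, with classes $(N,0)$ and $(0,N)$.
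Since a cycle has at most $N$ edges, $A$ is the only cycle with class $\pm c$.

Let $M(N,s)=M(G(N,s),c)$.
When the lifts of the vertices are chosen on the $x$-axis, the columns of $a_i$ and $b_i$ are $\mathbf{e}_i-\mathbf{e}_{i+1}$ and $\mathbf{e}_i-2\mathbf{e}_{i+s}$.
So this is the matroid described in the introduction.

We use the norm $\|(x,y)\|=\max\{|x|,|y|,|x-y|\}$ on $\RR^2$.
Its unit ball is the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,1)$.
For a graph $G$ embedded in a torus $\RR^2/\Lambda$, and a primitive vector $c\in\Lambda$, we say that $(G,c)$ is \emph{taut} if
\begin{itemize}
\item[(a)] $\|[C]\|\le\|c\|$ for every cycle $C$ of $G$, and
\item[(b)] $\|c\|\le 8\,|\ip{c}{w}|\,\|w\|$ for every $w\in\Lambda-\ZZ c$.
\end{itemize}
If $(G,c)$ is taut, then so is $(H,c)$ for every surface minor $H$ of $G$.
Let $\cT$ be the class of matroids that are isomorphic to a minor of $M(G,c)$ for some taut pair $(G,c)$.

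\begin{lemma}
\label{circtaut}
If $s/N$ is a convergent of a restricted number, and $0<s<N$, then $M(N,s)\in\cT$.
\end{lemma}

\begin{proof}
We have $\|c\|=N$, and each edge has a displacement of norm $1$, so (a) holds.
Let $w=(x,y)\in\Lambda(N,s)-\ZZ c$, so $y\neq0$.
If $|y|\ge N$, then (b) is immediate.
Otherwise $|y|\,\|w\|\ge|xy|\ge N/4$, by Lemma~\ref{approx}.
\end{proof}

\section{Antichains from taut pairs}
\label{mainsec}

This section contains the proof of Theorem~\ref{main}.
We begin with the members of $\cT$ that have small branch-width.

\begin{lemma}
\label{smallwidth}
Let $k\ge3$ be an integer, and let $q$ be an odd prime power with $q\ge100k^2$.
If $M\in\cT$ has branch-width at most $k$, then $M$ is $\GF(q)$-representable.
\end{lemma}

\begin{proof}
By Lemma~\ref{frame}(ii) and (iii), we may assume that $M=M(H,c)$, where $H$ is embedded in $\RR^2/\Lambda$ and $(H,c)$ is taut.
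Let $S$ be the set of classes of oriented cycles of $H$.
Let $K=2k+1$, and let $t$ generate $\GF(q)^\times$.
The order of $t$ is $q-1>16K^2$.

\begin{claim}
\label{narrow}
There is a primitive vector $w\in\Lambda$ such that $|\ip{w}{z}|\le K$ for all $z\in S$.
\end{claim}

\begin{subproof}
By (T1) and (T2), it suffices to show that $H$ has face-width at most $K$.
Suppose not.
By Theorem~\ref{facewidth}, some surface minor $H'$ of $H$ is isomorphic to a toroidal $m$-grid with $m\ge k+2\ge 5$.
As $H'$ is connected and non-planar, its faces are discs, so it has $m^2$ faces by Euler's formula.
It has $2m^2$ edges and girth four, so each face is bounded by a $4$-cycle.
Since $H'$ has only $m^2$ cycles of length four, they all bound faces, and hence have class $0$.

Every cycle of the natural $m\times m$ grid in $H'$ is a sum of $4$-cycles, so it is balanced.
By \eqref{rank}, the cycle matroid of this grid is a minor of $M$.
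This contradicts Lemma~\ref{gridwidth}.
\end{subproof}

There are now two cases, according to whether some cycle has class $c$.

\begin{claim}
\label{noc}
If $c\notin S$, then $M$ is $\GF(q)$-representable.
\end{claim}

\begin{subproof}
Here the balanced cycles are those with class $0$.
Extend $w$ to a basis $(w,w')$ of $\Lambda$, and define $\chi$ by $\chi(w)=-1$ and $\chi(w')=t$.
Let $z=iw+jw'$ be a non-zero member of $S$.
Then $|j|\le K$, by \ref{narrow}.
If $j\neq0$, then $\chi(z)^2=t^{2j}\neq1$.
If $j=0$, then $i=\pm1$ by (T1), so $\chi(z)=-1$.
In each case $\chi(z)\neq1$.
Hence $M=M_\chi(H)$.
\end{subproof}

\begin{claim}
\label{withc}
If $c\in S$, then $|\ip{c}{z}|\le16K^2$ for all $z\in S$.
\end{claim}

\begin{subproof}
This follows from \ref{narrow} when $w=\pm c$, so we may assume that $w\notin\ZZ c$.
As $c\in S$, we have $|\ip{c}{w}|\le K$.
So $\|c\|\le8K\|w\|$, by condition (b) for a taut pair.
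For $z\in S$, equation \eqref{cramer} and condition (a) now give
\[
|\ip{c}{z}|\,\|w\|\le|\ip{c}{w}|\,\|z\|+|\ip{w}{z}|\,\|c\|\le2K\|c\|\le16K^2\|w\|.\qedhere
\]
\end{subproof}

The lemma follows from \ref{noc}, \ref{withc}, and Lemma~\ref{frame}(i).
\end{proof}

It remains to find an infinite antichain in $\cT$.
We say that $(N,s)$ is \emph{admissible} if $s$ and $N$ are coprime and $2\le s<N/2$.
In that case $N\ge5$, and $G(N,s)$ is a simple $4$-regular graph.

The next lemma will let us recover this graph from its matroid.
Slilaty \cite{Slilaty06} proved a general uniqueness theorem of this kind for frame matroids, but here a direct argument is enough.

\begin{lemma}
\label{stars}
Let $(N,s)$ be admissible.
Then $M(N,s)$ has rank $N$, each of its cocircuits has at least four elements, and each of its $4$-element cocircuits is the star of a vertex of $G(N,s)$.
\end{lemma}

\begin{proof}
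The cycle $B$ is Hamiltonian and unbalanced, so the rank is $N$.
Let $D$ be a cocircuit with $|D|\le4$.
Then $D$ is the support of a vector in the row space.
So there is a non-zero function $f\colon\ZZ_N\to\QQ$ such that
\[
D=\{a_i : f(i)\neq f(i+1)\}\cup\{b_i : f(i)\neq2f(i+s)\}.
\]
The value of $f$ is halved along each edge of $B-D$.
If $D\cap B=\emptyset$, then $f=2^Nf$, which is impossible.
If $|D\cap B|=1$, then $f$ takes $N$ distinct values, so $A\subseteq D$.
If $f$ is constant, then $B\subseteq D$.
As $N\ge5$, we deduce that $|D\cap B|\ge2$ and that $f$ is not constant.
The latter implies that $|D\cap A|\ge2$.
Hence $|D\cap A|=|D\cap B|=2$, and $f$ takes exactly two values.

Removing $D\cap B$ from the cycle $B$ leaves two paths.
On each of them, $f$ is either zero, or injective and nowhere zero.
One path has at least three vertices, so $f$ is zero on it.
As $f$ takes only one non-zero value, the other path is a single vertex.
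Now $D$ is the star of this vertex.
\end{proof}

\begin{lemma}
\label{rotation}
Let $(N,s)$ and $(N',s')$ be admissible.
If $M(N',s')$ is isomorphic to a minor of $M(N,s)$, then
\[
\left|\frac{s}{N}-\frac{s'}{N'}\right|\le\frac{1}{N'}.
\]
\end{lemma}

\begin{proof}
Let $G=G(N,s)$ and $G'=G(N',s')$, and let $c=(N,0)$.
We write $a_j'$ and $b_j'$ for the edges of $G'$, and $A'$ and $B'$ for the two Hamiltonian cycles that they form.

\begin{claim}
\label{graphminor}
There is a surface minor $H$ of $G$, and a graph isomorphism from $G'$ to $H$, under which the balanced cycles of $G'$ correspond exactly to the balanced cycles of $H$.
\end{claim}

\begin{subproof}
By Lemma~\ref{frame}(ii), we may identify $M(N',s')$ with $M(H_0,c)/L$, where $H_0$ is a surface minor of $G$ and $L$ is a set of unbalanced loops.
The column of each loop in $L$ is a non-zero multiple of a unit vector.
So we obtain a representation $R$ of $M(N',s')$ from $R_{\chi_c}(H_0)$ by deleting the columns in $L$, the rows of the vertices incident with $L$, and then all zero rows.

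The matrix $R$ has $2N'$ columns, each with at most two non-zero entries.
The support of each row contains a cocircuit.
So, by Lemma~\ref{stars}, $R$ has at least $N'$ rows, each with at least four non-zero entries.
Counting non-zero entries shows that equality holds throughout.
In particular, each edge of $H_0\ba L$ has two distinct ends, both of which label rows of $R$.
Thus $R=R_{\chi_c}(H)$, where $H$ is obtained from $H_0\ba L$ by deleting isolated vertices.

The $N'$ rows of $R$ are linearly independent, and their supports are $4$-element cocircuits.
These cocircuits are distinct, since vectors of the row space that are supported on the same cocircuit are proportional.
By Lemma~\ref{stars}, the $N'$ stars of $H$ are therefore the $N'$ stars of $G'$.
This gives the graph isomorphism.
In either graph, a cycle is balanced if and only if it is dependent in $M(N',s')$.
\end{subproof}

We identify $G'$ with $H$ as an abstract graph.
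From now on, $[C]$ denotes the class of a cycle $C$ in the embedding of $H$, so $[C]\in\Lambda(N,s)$.
For $j\in\ZZ_{N'}$, consider the oriented cycles
\[
Q_j=a'_j+b'_{j+1}-a'_{j+s'}-b'_j
\quad\text{and}\quad
C_j=b'_j-(a'_j+\dotsb+a'_{j+s'-1}).
\]
In $G'$, and hence in $H$, the cycles $Q_j$ and $A'$ are balanced, whereas $C_j$ and $B'$ are unbalanced.

\begin{claim}
\label{relation}
$[B']=N'[C_0]+s'[A']$.
\end{claim}

\begin{subproof}
A cycle of $H$ with class $\pm c$ is obtained from the Hamiltonian cycle $A$ of $G$, so it is Hamiltonian in $H$.
As $Q_j$ is balanced and has only four vertices, it follows that $[Q_j]=0$.
Since $C_{j+1}-C_j=Q_j$, all the cycles $C_j$ have the same class.
Finally, $\sum_jC_j=B'-s'A'$.
\end{subproof}

\begin{claim}
\label{basis}
$[A']=\pm c$ and $\ip{c}{[C_0]}=\pm1$.
\end{claim}

\begin{subproof}
Suppose $[A']=0$.
Then $[B']$ is not primitive, by \ref{relation}.
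So $[B']=0$ by (T1), contradicting that $B'$ is unbalanced.
As $A'$ is balanced, we deduce that $[A']=\pm c$.

The cycles $A'$ and $C_0$ intersect in a path.
After contracting this path they have just one common point, so $|\ip{c}{[C_0]}|\le1$ by (T2).
Equality holds because $C_0$ is unbalanced.
\end{subproof}

By \ref{basis}, $[C_0]=(x,\pm1)$ for some integer $x$, and so $x\equiv\pm s\pmod N$.
Now $[B']$ is the class of a cycle of $G$, so its first coordinate has absolute value at most $N$.
By \ref{relation} and \ref{basis}, this coordinate is $N'x+\varepsilon s'N$ for some $\varepsilon\in\{1,-1\}$.
Hence
\[
\left|\frac{x}{N}+\varepsilon\frac{s'}{N'}\right|\le\frac{1}{N'}.
\]
So the distances from $x/N$ and from $-\varepsilon s'/N'$ to the set $\ZZ$ differ by at most $1/N'$.
As both pairs are admissible, these distances are $s/N$ and $s'/N'$.
\end{proof}

We can now put the two halves together.

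\begin{theorem}
\label{main}
The minor-closed class $\cT$ has the following properties.
\begin{enumerate}
\item Every member of $\cT$ is representable over every infinite field.
\item For each integer $k\ge3$, the members of $\cT$ with branch-width at most $k$ are $\GF(q)$-representable for every odd prime power $q\ge100k^2$. Hence $\cT$ contains no infinite antichain of bounded branch-width.
\item $\cT$ contains an infinite antichain.
\end{enumerate}
In particular, Conjecture~\ref{conj} is false for every infinite field.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{frame}(i), and part (ii) from Lemma~\ref{smallwidth} and Theorem~\ref{wqo}.

For (iii), consider the restricted numbers
\[
\xi_n=[0;2,\underbrace{1,\dotsc,1}_{n},2,1,1,1,\dotsc]\qquad(n\ge1).
\]
They are distinct, they lie between $1/3$ and $1/2$, and they converge to $[0;2,1,1,1,\dotsc]$, which is not one of them.
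So $\delta_n=\inf_{m\neq n}|\xi_m-\xi_n|$ is positive.
Choose a convergent $s_n/N_n$ of $\xi_n$ with $N_n$ large enough that $(N_n,s_n)$ is admissible and $1/N_n<\delta_n/3$.
Then $|\xi_n-s_n/N_n|<\delta_n/3$.
For distinct $m$ and $n$, we have $|\xi_m-\xi_n|\ge\max\{\delta_m,\delta_n\}$, so
\[
\left|\frac{s_m}{N_m}-\frac{s_n}{N_n}\right|>\frac{|\xi_m-\xi_n|}{3}\ge\frac{\delta_m}{3}>\frac{1}{N_m}.
\]
By Lemma~\ref{rotation}, $M(N_m,s_m)$ is not isomorphic to a minor of $M(N_n,s_n)$.
So these matroids form an infinite antichain, and they belong to $\cT$ by Lemma~\ref{circtaut}.
\end{proof}

Lines, their duals, spikes, and swirls are the usual sources of difficulty over infinite fields.
We do not know whether Conjecture~\ref{conj} holds for classes that omit all sufficiently large matroids of these four kinds.

\section{Final remarks}
\label{final}

Geelen and Whittle \cite{GW02} proved that representability over a finite field has only finitely many excluded minors of each branch-width.
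One might hope that, over an infinite field, an infinite family of excluded minors must likewise have proper minors of small branch-width that no single finite field can represent.
A variation on our construction shows that this is not so.
We need lattices for which condition (b) holds and which have a symmetry of order three.

\begin{lemma}
\label{hexlattice}
For infinitely many $N$, there is an integer $s$ with $1<s<N-1$ and $s^2+s+1\equiv0\pmod N$ such that $8|y|\,\|w\|\ge N$ for every $w=(x,y)\in\Lambda(N,s)$ with $y\neq0$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be consecutive Fibonacci numbers with $2\le p<q$, so that $p/q$ is a convergent of $[0;1,1,1,\dotsc]$.
Let $N=p^2+pq+q^2$, and define $s\in\{0,\dotsc,N-1\}$ by $qs\equiv p\pmod N$.
Then $s^2+s+1\equiv0\pmod N$, and so $1<s<N-1$.

Let $w=(x,y)\in\Lambda(N,s)$ with $y\neq0$.
Then $qx+py=jN$ for some integer $j$, and reducing modulo $q$ gives $y-pj\equiv0\pmod q$.
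If $j=0$, then $|y|\ge q$, so $|y|\,\|w\|\ge q^2\ge N/3$.
Suppose $j\neq0$.
Then $|yj|\ge q/4$: this is clear when $|j|\ge q$, and otherwise follows from Lemma~\ref{approx}.
As $|j|N\le2q\|w\|$, we obtain $|y|\,\|w\|\ge N/8$.
\end{proof}

In the next proof, we obtain a non-representable matroid by making a cycle independent when the balance of other cycles forces it to be dependent.
DeVos, Funk, and Pivotto \cite{DFP14} used this idea to construct excluded minors of fixed rank.

\begin{corollary}
\label{excluded}
For every infinite field $\FF$, there is an infinite set $\mathcal{E}$ of pairwise non-isomorphic excluded minors for $\FF$-representability with the following property.
For each $k$, the matroids of branch-width at most $k$ that are proper minors of members of $\mathcal{E}$ are all representable over one finite field.
\end{corollary}

\begin{proof}
Let $N$ and $s$ be as in Lemma~\ref{hexlattice}, and let $c=(N,0)$.
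Both $s$ and $s+1$ are coprime to $N$.
Obtain $G$ from $G(N,s)$ by adding, in each face, the diagonal edge $d_i$ from $i+s+1$ to $i$, with displacement $(-1,-1)$.
These edges form a third Hamiltonian cycle $D$.
The linear map $\rho(x,y)=(-y,x-y)$ has order three and determinant $1$, and it preserves both the norm and the lattice $\Lambda(N,s)$.
The classes of $A$, $B$, and $D$ are $c$, $\rho c$, and $\rho^2c$.
Every cycle of $G$ has a class of norm at most $N$.
So $(G,c)$ is taut by Lemma~\ref{hexlattice}, and, by applying $\rho$, so is $(G,\rho c)$.

Let $\zeta$ be an element of order $N$ in some field, let $\chi(x,y)=\zeta^y$, and let $P_0=M_\chi(G)$.
A cycle $C$ has $\chi([C])=1$ if and only if $[C]\in N\ZZ^2$.
If such a class is non-zero, then $[C]/N$ is a vertex of the unit hexagon, so $C$ consists of $N$ steps with the same displacement.
Thus $\chi([C])=1$ if and only if $[C]=0$ or $C\in\{A,B,D\}$.
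In particular, $P_0$ is representable over every field with an element of order $N$.

Adding an edge to one of $A$, $B$, and $D$ creates two new cycles.
Neither of them is in $\{A,B,D\}$, and they do not both have class $0$.
So, by \eqref{rank}, $P_0$ has rank $N$, and $A$, $B$, and $D$ are circuit-hyperplanes.
Let $P$ be obtained from $P_0$ by relaxing $D$.
This changes the rank of $D$, and of no other set.

\begin{claim}
\label{nonrep}
$P$ is not representable over any field.
\end{claim}

\begin{subproof}
For each vertex $v$, the graph $G-v$ is connected and contains a cycle of class $(-s,1)$, on $s+1$ consecutive vertices of $A$.
By \eqref{rank}, the star of $v$ is a cocircuit of $P_0$, and hence of $P$.
Suppose $P$ has a representation.
For each vertex, choose a vector of the row space whose support is the star of that vertex, and let $R$ be the matrix with these rows.
After scaling, the column of an edge $e$ from $u$ to $v$ is $\mathbf{e}_u-g_e\mathbf{e}_v$, with $g_e\neq0$.

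If $R$ has rank $N$, then it represents $P$, and a directed cycle is dependent if and only if the product of its labels $g_e$ is $1$.
Otherwise, since $G$ is connected, there is a linear dependence involving every row.
So we can rescale to make $R$ the oriented incidence matrix of $G$, which has rank $N-1$.
We then get a representation of $P$ by adding one row $h$, and a directed cycle is dependent if and only if the sum of its labels $h_e$ is $0$.

In both cases, the edges have labels in an abelian group, and a directed cycle is dependent precisely when its total label is trivial.
The directed triangles $\{a_i,b_{i+1},d_i\}$ are dependent and partition $E(G)$.
The directed cycles $A$, $B$, and $D$ also partition $E(G)$, and $A$ and $B$ are dependent.
Hence $D$ is dependent, a contradiction.
\end{subproof}

\begin{claim}
\label{mostminors}
Every minor of $P$ either belongs to $\cT$, or is $P\ba Y$ for some $Y\subseteq D$.
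\end{claim}

\begin{subproof}
By \eqref{rank}, the rank functions of $P$ and $M(G,c)$ differ only on the set $B$.
So $P/X\ba Y=M(G,c)/X\ba Y$ unless $X\subseteq B$ and $Y\cap B=\emptyset$.
Similarly, $P/X\ba Y=M(G,\rho c)/X\ba Y$ unless $X\subseteq A$ and $Y\cap A=\emptyset$.
If both exceptions occur, then $X=\emptyset$ and $Y\subseteq D$.
\end{subproof}

By \ref{nonrep}, some minor of $P$ is an excluded minor for $\FF$-representability.
It is not in $\cT$, by Theorem~\ref{main}(i), so it has at least $2N$ elements, by \ref{mostminors}.
Letting $N$ vary, we obtain an infinite set $\mathcal{E}$ of pairwise non-isomorphic excluded minors.

Now fix $k\ge3$ and a prime $p\ge100k^2$.
Let $M$ be a proper minor of a member of $\mathcal{E}$, with branch-width at most $k$.
If $M\in\cT$, then $M$ is $\GF(p)$-representable, by Theorem~\ref{main}(ii).
Otherwise, for some $N$, we have $M=P\ba Y=P_0\ba Y$ with $\emptyset\neq Y\subseteq D$.

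Suppose, in this last case, that $N>32k^2$.
By Lemma~\ref{hexlattice}, every non-zero $w\in\Lambda(N,s)$ has $\|w\|^2\ge N/8$, so $\|w\|>2k$.
Hence the square grid on $\{0,\dotsc,k\}^2$ maps injectively into $G$.
Its edges lie in $A\cup B$ and its cycles have class $0$, so its cycle matroid is a restriction of $M$.
This contradicts Lemma~\ref{gridwidth}.
Therefore $N\le32k^2<p$.
Some finite field of characteristic $p$ has elements of every order up to $32k^2$, and $M$ is representable over this field in every case.
\end{proof}

\end{document}
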